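\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\iic}{\mathrm{IIC}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\title{Invariance principles for weakly biased random walks\\ on critical graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andriopoulos \cite{And} proved that a weakly biased random walk on the range of a critical non-lattice branching random walk converges to a Brownian motion in a Gaussian potential on the continuum random tree (CRT). That range is a tree. We extend the theorem to the two graphs with cycles for which it was left open.

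First, we treat lattice branching random walk in every dimension $d\ge8$, for any continuous potential and offspring of finite variance. The time scale is $n^{3/2}$ for $d\ge9$. In the critical dimension $d=8$, for symmetric steps and with all moments finite, it is asymptotic to a constant times $n^{3/2}/\log n$.

Second, we prove the conjecture of \cite{And} that the weakly biased random walk on the incipient infinite cluster of high-dimensional percolation converges to a Brownian motion in a Gaussian potential on the infinite CRT.
\end{abstract}

\section{Introduction}

Large critical graphs in high dimensions resemble trees, and the scaling limit of a random walk on such a graph is governed by its effective resistance and its stationary measure \cite{ALW,Cro18}. Andriopoulos \cite[Theorem 1.1]{And} applied this principle to a walk whose bias vanishes as the graph grows. His graph is the range of a critical branching random walk whose steps have a continuous law and whose offspring law has exponential moments. It is exactly a tree, so resistances are sums along paths. He proposed the lattice case as an open problem. He also conjectured, in response to \cite[Question 5.3]{BF}, that an infinite version of his limit describes the weakly biased walk on the incipient infinite cluster (IIC) of high-dimensional percolation.

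The closest results on graphs with cycles concern walks without bias. Ben Arous, Cabezas and Fribergh \cite{BCF} found the scaling limit on lattice branching random walk for $d>14$, with nearest-neighbour steps and exponential offspring moments. For large finite percolation clusters, Blanc-Renaudie and Hutchcroft \cite{BH} recently obtained the limit of the geometry, and Cabezas, Croydon and Fribergh \cite{CCF} that of the discrete-time simple random walk. In dimension eight, Baran \cite{Bar} estimated non-intersection probabilities of branching random walks and raised the question of how the resistance grows. For the analogous problem on the range of a random walk in $\Z^4$, see \cite{AOS,CS}.

We begin with the limiting objects.

\begin{definition}[spatial trees]
A continuous function $g$ on an interval codes a real tree through the pseudo-distance $g(s)+g(t)-2\min_{[s,t]}g$. We write $p$ for the projection onto the tree, $d_\T$ for the distance, $\rho=p(0)$ for the root, $\mu$ for the image of Lebesgue measure and $\lambda$ for the length measure. The CRT $\T$ is coded by $2/\sigma$ times a normalized Brownian excursion. The infinite CRT $\T_\infty$ is coded by twice a two-sided Brownian motion. Given the tree and a covariance matrix $\Sigma$, let $\phi$ be the continuous centred Gaussian process in $\R^d$ with $\phi(\rho)=0$ such that $\phi(u)-\phi(v)$ has covariance $d_\T(u,v)\Sigma$.
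\end{definition}

\begin{definition}[Brownian motion in a potential]
For a continuous $V:\R^d\to\R$, put
\[
r_V(u,v):=\int_{[[u,v]]}e^{V\circ\phi}\,d\lambda,\qquad \mu_V:=e^{-V\circ\phi}\mu .
\]
We denote by $X^V$ the Brownian motion on the tree with metric $r_V$ and speed measure $\mu_V$ \cite{ALW}. Its Dirichlet form on $L^2(\mu_V)$ is $\frac12\int|\nabla f|^2e^{-V\circ\phi}d\lambda$. It starts at $\rho$ unless stated otherwise.
\end{definition}

On a graph with vertices in $\R^d$, the \emph{weakly biased walk at scale $r$} is the random walk with conductances
\begin{equation}\label{cond}
c(\{x,y\}):=\max\{e^{-V(x/r)},e^{-V(y/r)}\}.
\end{equation}
It starts at $0$ and is interpolated linearly between integer times. The walk of \cite{And} corresponds to $V(x)=-x_1\log\beta$ and $r=n^{1/4}$. Paths always carry the topology of locally uniform convergence.

For the first model, let $\xi$ be an aperiodic offspring variable with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $Y$ be a centred vector in $\R^d$ with positive definite covariance $\Sigma$ and $\P(|Y|>y)=o(y^{-4})$. Let $T_n$ be the Galton--Watson tree conditioned to have $n$ vertices. Mark its edges with independent copies of $Y$, and let $S(u)$ be the sum of the marks between the root and $u$. The \emph{range} $\mathcal G_n$ is the simple graph with vertices $S(u)$ and edges $\{S(u),S(v)\}$, for adjacent $u,v$ with $S(u)\ne S(v)$.

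\begin{theorem}\label{main}
Suppose that $d\ge8$, or that the law of $Y$ is not purely atomic. There is a sequence $b_n$ such that, for every continuous $V$, the weakly biased walk $X^n$ on $\mathcal G_n$ at scale $n^{1/4}$ satisfies
\[
\big(n^{-1/4}X^n_{b_nt}\big)_{t\ge0}\xrightarrow{(d)}\big(\phi(X^V_t)\big)_{t\ge0}
\]
under the annealed law, where $X^V$ lives on $\T$. The ratio $b_n/n^{3/2}$ is slowly varying. Moreover, with a constant $b\in(0,\infty)$:
\begin{enumerate}
\item[(i)] if $d\ge9$, or the law of $Y$ is not purely atomic, then $b_n\sim b\,n^{3/2}$;
\item[(ii)] if $d=8$, $Y$ is symmetric and $\Z^8$-valued, and $\xi$ and $Y$ have moments of all orders, then
\[
b_n\sim b\,\frac{n^{3/2}}{\log n}.
\]
\end{enumerate}
\end{theorem}

The tail condition on $Y$ is necessary for the uniform convergence of the branching random walk itself \cite{Mar}. We prove nothing for lattice steps in $d\le7$. There $\phi$ has double points, and a different limit is expected.

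Here is the origin of the logarithm. In $d=8$, a given point of a long branch lies on a cycle of length about $t$ with intensity $\frac{2}{\log t}\frac{dt}{t}$. On average the branch makes up half of such a cycle, and the parallel law then removes half of its resistance. The resistance $\ell(t)$ per unit length therefore satisfies $d\log\ell/d\log t\approx-1/\log t$, which gives $\ell(t)\sim c/\log t$. Proposition \ref{logres} proves this, and so answers the question in \cite{Bar}.

The second model is critical bond percolation on $\Z^d$, $d>6$, with bonds between points at $\ell^1$-distance at most some fixed range. As in \cite{BH,CCF}, we assume the following.
\begin{enumerate}
\item[(A)] $\P(0\leftrightarrow x)\sim A|x|^{2-d}$ as $|x|\to\infty$, for some $A\in(0,\infty)$.
\item[(B)] There is a probability measure $\P_\iic$ such that, for all cylinder events $F,F'$ with translates $F_x,F'_y$, we have $\P(F_x\cap F'_y\mid x\leftrightarrow y)\to\P_\iic(F)\P_\iic(F')$ as $|x-y|\to\infty$.
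\end{enumerate}
Both hold for the nearest-neighbour model in sufficiently high dimension, and for sufficiently spread-out models in every $d>6$; see \cite[Section 1.1]{CCF}. The IIC is the cluster of the origin under $\P_\iic$.

\begin{theorem}\label{iic}
Assume $d>6$, (A) and (B). There is $b\in(0,\infty)$ such that, for every linear $V$, the weakly biased walk $X^r$ on the IIC at scale $r$ satisfies
\[
\big(r^{-1}X^r_{br^6t}\big)_{t\ge0}\xrightarrow{(d)}\big(\phi(X^V_t)\big)_{t\ge0},\qquad r\to\infty,
\]
under the annealed law, where $X^V$ lives on $\T_\infty$ and $\Sigma=I/d$.
\end{theorem}

Along the unique infinite ray of $\T_\infty$, the process $V\circ\phi$ is a multiple of a linear Brownian motion. The ray thus has infinite $r_V$-length, and $X^V$ is defined for all times. The proof of Theorem \ref{iic} takes the results on finite clusters from the preprints \cite{BH,CCF} as input. What we add is the bias and the passage to the infinite cluster.

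Sections \ref{prelim} and \ref{top} collect facts on networks and on the convergence of spaces. In Section \ref{setup} we show that a weak bias can be added to any sequence of graphs whose resistance metrics converge to a real tree. Section \ref{examples} treats in turn the IIC, branching random walk, and the time scale in dimension eight.

\section{Preliminaries}\label{prelim}

Constants $c,C>0$ may change from line to line. On a finite connected network, let $\mathcal E(f)=\sum_{\{x,y\}}c(\{x,y\})(f(x)-f(y))^2$. The effective resistance is
\begin{equation}\label{var}
R(x,y)=\sup_f\{2(f(x)-f(y))-\mathcal E(f)\}.
\end{equation}
It is a metric, it decreases when edges are added, and it equals the least energy of a unit flow from $x$ to $y$. The supremum is attained by the \emph{voltage}
\begin{equation}\label{volt}
f(z)=\tfrac12\big(R(x,y)+R(y,z)-R(x,z)\big),
\end{equation}
which satisfies $\mathcal E(f)=R(x,y)$ and $|f(z)-f(z')|\le R(z,z')$. Conductances equal $1$ unless stated otherwise. The following lemma lets us do without cut points.

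\begin{lemma}\label{glue}
Let $G_1,G_2$ be finite connected graphs, and let $z_1,\dots,z_q$ be some of their common vertices. Suppose that for each common vertex $w$ there is $i$ with $R_{G_1}(w,z_i)\le m$ and $R_{G_2}(w,z_i)\le m$. Let $\tilde G$ consist of disjoint copies of $G_1$ and $G_2$, glued at $z_1,\dots,z_q$ only. Then
\[
|R_{G_1\cup G_2}(x,y)-R_{\tilde G}(x,y)|\le4q(m+1),\qquad x\in G_1,\ y\in G_2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be the voltage and $R$ the resistance between $x$ and $y$ in either of the two graphs. Let $h:\R\to\R$ have slope $0$ on the intervals $[f(z_i)-m-1,f(z_i)+m+1]$ and slope $1$ elsewhere. Then $h\circ f$ takes the same value on both copies of a common vertex and on all their neighbours. So it also defines a function on the other graph, with energy at most $R$. Since $h(f(x))-h(f(y))\ge R-2q(m+1)$, formula \eqref{var} shows that the other resistance is at least $R-4q(m+1)$.
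\end{proof}

\section{Topological considerations}\label{top}

Consider compact metric spaces with a finite measure and a continuous map to $\R^d$. We write $(F_n,d_n,\mu_n,\phi_n)\to(F,d_F,\mu,\phi)$ if the spaces embed isometrically in one compact space in such a way that $F_n\to F$ in the Hausdorff sense, $\mu_n\to\mu$ weakly, and $\phi_n(x_n)\to\phi(x)$ whenever $x_n\to x$. Roots, if specified, must converge too. This is spatial Gromov--Hausdorff--Prokhorov convergence. Correspondences whose distortion tends to $0$ provide an embedding in which corresponding points are at distance $o(1)$.

\begin{theorem}[Croydon \cite{Cro18}]\label{croydon}
Let $F_n$ be finite networks with resistance metrics $R_n$ and measures $\nu_n(x)=\sum_yc(\{x,y\})$. Suppose that $(F_n,R_n/a_n,\nu_n/v_n,\phi_n)\to(F,d_F,\mu,\phi)$, where $F$ is a compact real tree, $\mu$ has full support and $a_nv_n\to\infty$. If $X^n$ is the walk started at $x_n$ and $x_n\to x$, then $(\phi_n(X^n_{\lfloor a_nv_nt/2\rfloor}))_{t\ge0}$ converges in law to the image under $\phi$ of Brownian motion on $(F,d_F,\mu)$ started at $x$.
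\end{theorem}

The statement in \cite{Cro18} has exponential holding times. The law of large numbers removes them, since the limit is continuous.

\section{Set-up and main assumption}\label{setup}

Our assumption involves only the graphs without bias.

\begin{assum}\label{ass}
The $G_n$ are finite connected graphs with vertices in $\R^d$, resistance metrics $R_n$ and degree measures $\deg$. There are sequences $a_n,v_n,r_n\to\infty$ such that
\[
(G_n,R_n/a_n,\deg/v_n,x\mapsto x/r_n)\to(\T,d_\T,\mu,\phi),
\]
where $\T$ is a compact real tree and $\mu$ has full support.
\end{assum}

\begin{theorem}\label{tilt}
Under Assumption \ref{ass}, let $V$ be continuous and let $X^n$ be the weakly biased walk on $G_n$ at scale $r_n$, started at $x_n$. If $x_n\to u$, then $(r_n^{-1}X^n_{a_nv_nt/2})_{t\ge0}$ converges in law to $\phi(X^V)$, with $X^V$ started at $u$.
\end{theorem}

\begin{proof}
For a vertex $z$, let $\bar z$ be a nearest point of $\T$. Adjacent vertices are at resistance at most $1=o(a_n)$. Hence every edge at $z$ has conductance $e^{-V(\phi(\bar z))}+o(1)$, uniformly in $z$, and $\nu_n/v_n\to\mu_V$. Let $R_n^V$ be the resistance for the conductances \eqref{cond}. By compactness and Theorem \ref{croydon}, it suffices to show that
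\begin{equation}\label{tiltres}
R^V_n(x_n,y_n)/a_n\to r_V(u,v)\qquad\text{whenever }x_n\to u,\ y_n\to v .
\end{equation}

Let $f$ be the voltage from $x_n$ to $y_n$ for unit conductances. Let $I_e$ be the interval between its values at the ends of the edge $e$, so that $|I_e|\le1$ is the current through $e$. The current across each level is $1$. Therefore, for bounded measurable $g$,
\begin{equation}\label{coarea}
\sum_e|I_e|\int_{I_e}g=\int_0^{R_n(x_n,y_n)}g .
\end{equation}
Let $\gamma$ be the geodesic from $v$ to $u$, stopped on reaching $u$. Take $g(h)=e^{V(\phi(\gamma(h/a_n)))}$. The right side of \eqref{coarea} is then $J_n=a_n(r_V(u,v)+o(1))$.

By \eqref{volt}, $f(z)/a_n$ is within $o(1)$ of the distance from $v$ to the projection of $\bar z$ on $[[u,v]]$. Fix $\eps>0$. By compactness, the points at distance at least $\eps$ from $[[u,v]]$ have finitely many projections. If $e$ has an end $z$ with $\bar z$ among these points, then $I_e$ lies in a fixed set of Lebesgue measure $o(a_n)$. By \eqref{coarea}, the sum of $|I_e|^2$ over these edges is $o(a_n)$. On every other edge, $c(e)g(h)$ is uniformly close to $1$ for $h\in I_e$, when $\eps$ is small and $n$ is large. Consequently
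\[
\sum_e\frac{|I_e|^2}{c(e)}=J_n+o(a_n),\qquad\sum_ec(e)\Big(\int_{I_e}g\Big)^2=J_n+o(a_n).
\]
The first sum is the energy of a unit flow, which gives the upper bound in \eqref{tiltres}. The second is the energy of $z\mapsto\int_0^{f(z)}g$, which gives the lower bound by \eqref{var}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Random walk on the incipient infinite cluster}

Let $\mathcal C$ be the cluster of the origin. Let $d_{\rm res}$ and $d_{\rm chem}$ be its resistance and graph metrics, and let $B_R$ be the $d_{\rm chem}$-ball of radius $R$ about $0$. Under (A), Kozma and Nachmias \cite{KN} give $\E|B_R|\le CR$. We also use the following; see \cite[Theorems 1.6 and 6.1]{BH} and \cite[Theorems 1.3 and 2.1]{CCF}.

\begin{theorem}[\cite{BH,CCF}]\label{finite}
Assume $d>6$, (A) and (B). Then $\P(|\mathcal C|\ge m)\asymp m^{-1/2}$, and there are constants $C_{\rm vol},C_{\rm res},C_{\rm chem},w>0$ with the following properties. Fix $\eps>0$, condition on $\mathcal V:=\{|\mathcal C|\ge\eps C_{\rm vol}N^4\}$ and let $N\to\infty$. For $\#\in\{{\rm res},{\rm chem}\}$, the rooted space
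\[
\big(\mathcal C,\ d_\#/(C_\#N^2),\ |\cdot|/(C_{\rm vol}N^4),\ x\mapsto x/N\big)
\]
converges in law to $(\T^\eps,d_\T,\mu,\phi)$. Here $\T^\eps$ is coded by twice an It\^o excursion conditioned to have duration at least $\eps$, and $\Sigma=I/d$. For $\#={\rm res}$, the Prokhorov distance between $\deg/(wC_{\rm vol}N^4)$ and the rescaled counting measure tends to $0$ in probability.
\end{theorem}

Theorem \ref{tilt} thus applies to large finite clusters, with $b:=wC_{\rm vol}C_{\rm res}/2$. To reach the IIC, we average the law of the walk over many starting points. In a finite cluster this average is nearly deterministic, and the next lemma carries this over to the root of the IIC. Part (a) is a mass transport principle in the sense of \cite{AL}.

\begin{lemma}\label{iiclemma}
(a) Let $f(y,z)$ be a bounded, translation covariant cylinder function of the configuration which vanishes unless $d_{\rm chem}(y,z)\le R$. Then $\E_\iic\sum_zf(0,z)=\E_\iic\sum_yf(y,0)$.

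(b) Let $R\asymp N^2$, and let the event $E$ be determined by the states of the edges that meet $B_{R-1}$. Then
\[
\P_\iic(E)\le C\eps^{1/2}+C\eps^{-1/4}\P(E\mid\mathcal V)^{1/2}.
\]
\end{lemma}

\begin{proof}
For (a), note that $\E[f(0,z);0\leftrightarrow x]=\E[f(-z,0);0\leftrightarrow x-z]$. Divide by $\P(0\leftrightarrow x)$ and let $|x|\to\infty$, using (A) and (B).

For (b), explore the cluster up to distance $R'\ge R$. If $0$ is connected to a far point $x$, then some vertex at distance exactly $R'$ is connected to $x$ by unexplored edges. So (A) and (B) give $\P_\iic(E)\le\E[\one_E|B_{R'}\setminus B_{R'-1}|]$. Averaging over $R<R'\le2R$,
\[
\P_\iic(E)\le R^{-1}\E[|\mathcal C|;\mathcal V^c]+R^{-1}\big(\E|B_{2R}|^2\big)^{1/2}\P(E\cap\mathcal V)^{1/2}.
\]
The BK inequality, applied at the branch point of two paths in a breadth-first tree, gives $\E|B_R|^2\le(\E|B_R|)^3\le CR^3$. The volume tail completes the proof.
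\end{proof}

Fix a linear $V$ and $t_0,M>0$. Let $\Psi:C([0,t_0],\R^d)\to[0,1]$ be continuous and vanish on paths of supremum norm at least $M$. Let $F_r(y)$ be the quenched expectation of $\Psi((X^r_{br^6t}-y)/r)$ for the walk started at $y$. Since $V$ is linear, this is a translation covariant cylinder function. Let $\bar F$ be the annealed expectation of $\Psi(\phi(X^V))$ on $\T_\infty$. Such functions $\Psi$ determine weak convergence to a probability measure, so we must show that
\begin{equation}\label{goal}
\E_\iic F_r(0)\to\bar F .
\end{equation}
For $K\ge1$, let $F^K(u)$ be the quenched expectation of $\Psi$ for the embedded diffusion on the enlarged tree $(\T^\eps,K^2d_\T,K^4\mu,K\phi)$, started at $u$ and recentred there.

\begin{lemma}\label{ergodic}
For every random Borel set $U\subset\T^\eps$ not depending on $K$, we have $\int_U(F^K-\bar F)\,d\mu\to0$ in probability as $K\to\infty$.
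\end{lemma}

\begin{proof}
Condition on the duration of the excursion, and fix two distinct interior times $s,t$. The law of the increments of the excursion near $s$ and $t$ is absolutely continuous with respect to that of two independent two-sided Brownian motions. By Blumenthal's law, the density on shrinking time windows tends to $1$ in $L^1$.

In the enlarged tree, let $\zeta$ be the ancestor of $p(s)$ at distance $a$ from it. Consider the subtree of descendants of $\zeta$, pointed and spatially recentred at $p(s)$, and the same object for $t$. As $K\to\infty$, this pair converges in total variation to two independent copies of the compact part of $\T_\infty$ cut off at distance $a$ along its ray. Until it hits $\zeta$, the diffusion depends only on the subtree. Hence the subtree determines $F^K(p(s))$ whenever $K|\phi(\zeta)-\phi(p(s))|>M$. The limiting probability of this event tends to $1$ as $a\to\infty$. It follows that
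\[
\E\big[(F^K(p(s))-\bar F)(F^K(p(t))-\bar F)\big]\to0 .
\]
Thus the integral of $F^K\circ p-\bar F$ over any fixed interval tends to $0$ in $L^2$. The integrand is bounded, so we conclude by approximating $p^{-1}(U)$ with finite unions of intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iic}]
Fix $\theta,\eps,\eta>0$ and $K>2M/\eta$. Put $N=Kr$ and $R=2\lceil N^2\rceil$. Partition $\Z^d$ into cubes of side $\lfloor\eta N\rfloor$, with an independent uniform shift, and let $Q$ be the cube containing $0$. The \emph{cell} of $y$ is the set of $z$ in the same cube as $y$ with $d_{\rm chem}(y,z)\le R$. Let $G(y)$ be the event that all points of the cell of $y$ have the same cell.

On $G(y)$, let $y$ spread the mass $F_r(y)$ evenly over its cell. Lemma \ref{iiclemma}(a), applied after averaging over the shift, gives
\begin{equation}\label{mtp}
\E_\iic[F_r(0);G(0)]=\E_\iic[\text{mean of $F_r$ over the cell of $0$};\,G(0)].
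\end{equation}

Let $E_1$ be the event that no vertex of $B_{2R}\setminus B_{R/2}$ lies in $[-2\eta N,2\eta N]^d$. On $E_1$, the event $G(0)$ holds and the cell of $0$ is $B_{R/2}\cap Q$. Let $E_2$ be the event that the mean of $F_r$ over $B_{R/2}\cap Q$ is within $\theta$ of $\bar F$. On $E_1$, a walk started in $B_{R/2}\cap Q$ cannot leave $B_{R/2}$ before it has moved a distance $Mr$. So $E_1\cap E_2$ is determined by the edges that meet $B_{2R-1}$. By \eqref{mtp} and Lemma \ref{iiclemma}(b),
\begin{equation}\label{iicbound}
|\E_\iic F_r(0)-\bar F|\le\theta+C\eps^{1/2}+C\eps^{-1/4}\P\big((E_1\cap E_2)^c\mid\mathcal V\big)^{1/2}.
\end{equation}

Points are polar for super-Brownian motion in $d\ge4$ \cite{DIP}, so $\phi$ vanishes only at the root of $\T^\eps$. By Theorem \ref{finite} for $d_{\rm chem}$, the event $\mathcal C\cap[-2\eta N,2\eta N]^d\subset B_{R/2}$ has conditional probability tending to $1$ as $N\to\infty$ and then $\eta\to0$. On this event $E_1$ holds and $B_{R/2}\cap Q=\mathcal C\cap Q$.

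Now use Theorem \ref{finite} for $d_{\rm res}$, with Skorohod's representation. By Theorem \ref{tilt}, $F_r(y_r)\to F^K(u)$ whenever $y_r\to u$. The cubes $Q/N$ converge to a uniformly shifted cube $Q'$. Almost surely $Q'$ contains $0$ in its interior and its boundary is null for $\mu\circ\phi^{-1}$. So the mean of $F_r$ over $\mathcal C\cap Q$ converges to the mean of $F^K$ over $\phi^{-1}(Q')$. By Lemma \ref{ergodic}, the latter tends to $\bar F$ in probability as $K\to\infty$.

In \eqref{iicbound}, let $r\to\infty$, $K\to\infty$, $\eta\to0$, $\eps\to0$ and $\theta\to0$, in this order. This proves \eqref{goal}.
\end{proof}

\subsection{Random walk on the range of a lattice branching random walk}

We now verify Assumption \ref{ass} under the hypotheses of Theorem \ref{main}. Let $T$ be the unconditioned marked Galton--Watson tree. We write $\dist$ for distance in a tree, $|u|$ for generation and $\hgt$ for height. We use the following known facts.
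\begin{enumerate}
\item[(F1)] $\P(|T|=n)\sim cn^{-3/2}$ and $\P(\hgt T\ge h)\le C/h$. Moreover $\P(\hgt T_n\ge h)\le Ce^{-ch^2/n}$ \cite{ADJ}.
\item[(F2)] The expected number of pairs at distance $m\ge1$ in $T_n$ is at most $Cnm$ \cite{DJ}.
\item[(F3)] List $T_n$ in depth-first order as $u_1,\dots,u_n$. Then $(n^{-1/2}|u_{\lceil nt\rceil}|,n^{-1/4}S(u_{\lceil nt\rceil}))$ converges in law, uniformly in $t$, to $(d_\T(\rho,p(t)),\phi(p(t)))$ \cite[Theorem 1]{Mar}. (For vector steps, apply tightness to each coordinate and use the central limit theorem.) For $d\ge8$, $\phi$ is almost surely injective \cite[Proposition 3.5]{Cro09}.
\item[(F4)] Given the tree, if $\dist(u,v)=m$ then $S(u)=S(v)$ has probability at most $Cm^{-d/2}$ \cite{Ess}. The probability is exponentially small if the law of $Y$ is not purely atomic. So it is always $O(m^{-4})$, and it is $O(m^{-9/2})$ in case (i).
\end{enumerate}

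Let $\tau$ be a finite marked tree. A \emph{contact} is a pair $(u,v)$ with $S(u)=S(v)$, and its length is $\dist(u,v)$. Let $\Lambda(\tau)$ be the largest length of a contact. Let $R_\tau(u,v)$ be the resistance between $S(u)$ and $S(v)$ in the range of $\tau$. Let $\theta_u$ be the subtree of descendants of $u$. If $u$ is an ancestor of $v$, written $u\preceq v$, the \emph{segment} $\tau[u,v]$ is $\theta_u$ without the strict descendants of $v$. Put
\[
D_\tau(u,v):=R_{\tau[u,v]}(u,v),\qquad\omega_\tau(s):=\max\{D_\tau(u,v):u\preceq v,\ \dist(u,v)\le s\}.
\]
Then $R_\tau\le D_\tau\le\dist$, and $D_\tau$ is subadditive along ancestral lines.

Cutting $\tau$ at $z$ produces the pieces $\theta_z$ and $\tau[\rho,z]$. Let $\tau'$ be one of them. After removing at most one edge, an ancestral path of $\tau'$ splits into at most two paths whose segments are the same in $\tau$ and $\tau'$. Thus
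\begin{equation}\label{piece}
\omega_{\tau'}(s)\le2\omega_\tau(s)+1 .
\end{equation}
Suppose that all contacts between the two pieces have length at most $s$. Both ends of such a contact are within distance $s$ of $z$. So Lemma \ref{glue} with $q=1$ gives, for $x\in\theta_z$ and $y\in\tau[\rho,z]$,
\begin{equation}\label{series}
0\le R_{\theta_z}(x,z)+R_{\tau[\rho,z]}(z,y)-R_\tau(x,y)\le C(\omega_\tau(s)+1).
\end{equation}

Let $H_k$ be the following marked tree. It has a spine $z_0,\dots,z_k$, and $z_k$ is a leaf. Each other $z_i$ has a size-biased number of children, among which $z_{i+1}$ is uniform. The remaining children, $\sigma^2$ of them on average, are roots of independent copies of $T$. The many-to-one formula reads
\begin{equation}\label{m21}
\E\sum_{|v|=k}f(T[\rho,v])\,g(\theta_v)=\E f(H_k)\,\E g(T).
\end{equation}

\begin{lemma}\label{transfer}
For every set $\mathcal A$ of marked trees with a distinguished leaf,
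\begin{align}
\E\#\{v\in T_n:|v|=k,\ \hgt\theta_v\ge j,\ T_n[\rho,v]\in\mathcal A\}&\le C(\sqrt n/j)^3\,\P(H_k\in\mathcal A),\label{tr1}\\
\P(H_k\in\mathcal A)\le C\,\P(T_n[\rho,v]\in\mathcal A\text{ for some }v)&+Ck/\sqrt n.\label{tr2}
\end{align}
Moreover, $\Lambda(T_n)/\sqrt n\to0$ and $\Lambda(H_k)/k\to0$ in probability.
\end{lemma}

\begin{proof}
By (F1), $\sup_m\P(|T|=m,\hgt T\ge j)\le Cj^{-3}$. With \eqref{m21} this gives \eqref{tr1}. At most one vertex $v$ of generation $k$ has $|T_n[\rho,v]|\le n/3$. By \eqref{m21} and (F1), such a vertex exists and has $T_n[\rho,v]\in\mathcal A$ with probability at least $c\,\P(H_k\in\mathcal A,|H_k|\le n/3)$. Since $\E\min(|T|,n)\le C\sqrt n$, we have $\P(|H_k|>n/3)\le Ck/\sqrt n$. This proves \eqref{tr2}.

For $d\ge8$, the claim on $\Lambda(T_n)$ follows from (F3), because long contacts would converge to a double point of $\phi$. Otherwise it follows from (F2) and (F4). For $H_k$, apply \eqref{tr2} with $n$ a large multiple of $k^2$.
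\end{proof}

Let $D_k:=D_{H_k}(z_0,z_k)$. For powers of two $k$, with $j$ also running over powers of two, define
\[
\ell(k):=\E D_k/k,\qquad a(k):=k^{3/4}\max_{j\le k}j^{1/4}\ell(j).
\]
Extend both functions to $[1,\infty)$ by making them constant on each $[k,2k)$. By subadditivity $\ell$ is non-increasing. For powers of two $j\le k$, we have $k\ell(k)\le a(k)$, $a(j)\le(j/k)^{3/4}a(k)$ and $a(2k)\le2a(k)$.

\begin{lemma}\label{modulus}
For all $p\ge1$ and $1\le s\le k$,
\[
\|\omega_{H_k}(s)\|_p\le C_p(s/k)^{1/2}a(k).
\]
The same bound holds for $\omega_{T_n}(s)$, with $k=\sqrt n$.
\end{lemma}

\begin{proof}
We may take $p\ge16$. For powers of two $M$ and $k$, the variable $D_{Mk}$ is at most a sum of $M$ independent copies of $D_k$. Hence $\|D_{Mk}\|_p\le Ma(k)+C_pM^{1/2}\|D_k\|_p$. Divide by $a(Mk)\ge M^{3/4}a(k)$, and fix $M$ with $C_pM^{-1/4}\le1/2$. Iteration gives $\|D_k\|_p\le C_pa(k)$.

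For a power of two $j$, let $M_j$ be the maximum of $D_{T_n}(u,v)$ over $u\preceq v$ with $|u|\in j\Z$, $|v|=|u|+j$ and $\hgt\theta_v\ge j$. Given any ancestral path, take the maximal dyadic subintervals of its interval of generations whose distance to the last generation is at least their length. They cover all but the last edge, and there are at most three of each length. So $\omega_{T_n}(s)\le1+3\sum_{j\le s}M_j$. By \eqref{tr1},
\[
\E[M_j^p;\hgt T_n\le x\sqrt n]\le C_p\,x(\sqrt n/j)^4a(j)^p .
\]
Sum the $L^p$ norms over $j\le s$ and use (F1). As $p$ is arbitrary, we obtain
\[
\P(\omega_{T_n}(s)>xa(s))\le C_p\,x^{-p}(\sqrt n/s)^4,\qquad x\ge1 .
\]
Next apply \eqref{piece} and \eqref{tr2} with $\sqrt n\asymp kx^{p/5}$. This gives the same bound for $H_k$, with $k$ in place of $\sqrt n$ and $p/5$ in place of $p$. Hence every $L^p$ norm is at most $C_p(k/s)^{1/4}a(s)\le C_p(s/k)^{1/2}a(k)$.
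\end{proof}

For a power of two $k$, the halves $H=H_{2k}[z_0,z_k]$ and $H'=H_{2k}[z_k,z_{2k}]$ are independent copies of $H_k$, up to translation. Put
\[
\Delta_k:=R_H(z_0,z_k)+R_{H'}(z_k,z_{2k})-D_{2k}\ge0,\qquad\text{so that}\quad\E\Delta_k=2k(\ell(k)-\ell(2k)).
\]
By Lemma \ref{modulus}, $\|\Delta_k\|_p\le C_pa(k)$. With \eqref{series} and Cauchy--Schwarz we get, for $1/k\le\delta\le1$,
\begin{equation}\label{defect}
\E\Delta_k\le Ca(k)\big(\delta^{1/2}+\P(\Lambda(H_{2k})>\delta k)^{1/2}\big).
\end{equation}

\begin{proposition}\label{slow}
The function $\ell$ is slowly varying, and $a(k)=k\ell(k)$ for all large powers of two $k$. In case (i), $\ell$ has a positive limit.
\end{proposition}

\begin{proof}
We first show that $k^{1/4}\ell(k)$ is unbounded. Cut $H_{3k}$ into three segments of length $k$. Let $\varrho_k$ be the resistance, in the range of $H_{3k}$, between the ranges of the first and third. Then $\E\varrho_k\le3k\ell(k)$.

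Fix a large power of two $M$, and cut $H_{3Mk}$ into $3M$ segments of length $k$. If $\Lambda(H_{3Mk})<k$, only consecutive segments have intersecting ranges. The middle third contains $M/4$ disjoint triples of consecutive segments. For each triple, extend the optimal potential by $0$ on the earlier segments and by $1$ on the later ones. These potentials vary on disjoint sets of edges. So on this event $\varrho_{Mk}$ is at least a sum of $M/4$ independent copies of $\varrho_k$.

By Lemma \ref{transfer}, there is a power of two $k_0$ such that the event has probability at least $7/8$ for all $k\ge k_0$. In particular $\P(\varrho_{k_0}\ge x)\ge3/4$ for some $x>0$. For large $M$, a binomial estimate shows that $\P(\varrho_k\ge y)\ge3/4$ implies $\P(\varrho_{Mk}\ge My/8)\ge3/4$. Thus $k\ell(k)\ge c(M/8)^i$ at $k=k_0M^i$. Taking $M>8^4$ proves unboundedness.

It follows that $a(k)=k\ell(k)$ for infinitely many powers of two $k$. By \eqref{defect} and Lemma \ref{transfer}, $\E\Delta_k=o(a(k))$. At any large such $k$ we therefore have $\ell(2k)=(1-o(1))\ell(k)\ge2^{-1/4}\ell(k)$, and so $a(2k)=2k\ell(2k)$. Induction gives the first two claims.

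The expected number of pairs in $H\times H'$ at distance $m\ge1$ is $O(m^3)$. In case (i), (F4), \eqref{series} and $\Delta_k\le2k$ give
\[
\E\Delta_k\le C+C\sum_m\min(m,k)\,m^{-3/2}\le C\sqrt k .
\]
Hence $\lim\ell\ge\ell(k)-Ck^{-1/2}$ for every power of two $k$. The right side is positive for some $k$.
\end{proof}

\begin{lemma}\label{uniform}
Let $j$ be a power of two such that $\delta:=j/\sqrt n\le1/2$ and $\delta^{39}\sqrt n\ge1$. Let $y\in[j,\sqrt n]$, and put $\eps:=\ell(\delta^{39}\sqrt n)/\ell(2\sqrt n/\delta)-1$. With probability at least $1-C\delta^{1/4}-C\delta^{-9}\eps$ the following holds. If $\tau$ is $T_n$ or one of the trees $T_n[\rho,z]$, and $\Lambda(\tau)\le j$, then
\[
\max_{u,v\in\tau}|R_\tau(u,v)-\ell(y)\dist(u,v)|\le C\delta^{1/4}\sqrt n\,\ell(y).
\]
\end{lemma}

\begin{proof}
Let $i$ and $K$ be the largest powers of two not exceeding $\delta^{39}\sqrt n$ and $2\sqrt n/\delta$. Cut $H_K$ into segments of length $i$. For a multiple $h\le K$ of $i$, let $W_h$ be the sum of the resistances across the first $h/i$ segments. Subadditivity gives $0\le W_h-D_h\le W_K-D_K$, and the last variable has mean $K(\ell(i)-\ell(K))$. The standard deviation of $W_h$ is at most $C(K/i)^{1/2}a(i)\le C(i/K)^{1/4}a(K)$. Hence
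\[
\E|D_h-h\ell(y)|\le CK\ell(K)(\eps+\delta^{10}).
\]

Put $m=\delta^{1/4}\sqrt n\,\ell(y)$, and note that $m\ge c$. Call $u\preceq v$ a \emph{grid pair} if $|u|,|v|\in j\Z$ and $\hgt\theta_v\ge j$. Apply \eqref{tr1} and Markov's inequality to each of the $O(\delta^{-4})$ pairs of generations up to $K$. Together with (F1) and Lemma \ref{modulus}, this shows that with the stated probability
\[
\omega_{T_n}(j)\le m,\qquad|D_{T_n}(u,v)-\ell(y)\dist(u,v)|\le m\quad\text{for all grid pairs}.
\]

Now take any path in $\tau$. Remove the edges at its vertex of least generation and at the vertex where it leaves the line towards $z$. Shorten each remaining part by $O(j)$ edges. We obtain at most four grid pairs that cover all but $O(j)$ edges of the path, and whose segments are edge-disjoint and lie in $\tau$. The upper bound on $R_\tau$ follows from the triangle inequality and \eqref{piece}. For the lower bound, cut $\tau$ successively at the ends of these pairs. By \eqref{piece} and \eqref{series}, each cut costs $O(m)$. So the resistance is at least the sum of $D_{T_n}$ over the pairs, minus $O(m)$.
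\end{proof}

It remains to count edges; compare the law of large numbers for vertices in \cite{LL}. For a non-root vertex $v$, let $\chi(v)=1$ if the edge to its parent gives an edge of the range that has not appeared earlier in depth-first order. Otherwise let $\chi(v)=0$.

\begin{lemma}\label{volume}
There is $\kappa>0$ such that $n^{-1}\max_{m\le n}|\sum_{i\le m}\chi(u_i)-\kappa m|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $K$ and $M$. For a marked tree $\tau$ with $|\tau|\le M$, let $g'(\tau)$ be the size of its generation $K$. Let $g(\tau)$ be the sum of $\chi$, computed in $\tau$, over that generation. For larger trees put $g=g'=0$. Choose $M$ such that $\E g'(T)\ge1-1/K$. If $\chi(v)$ changes when it is computed in the subtree of the $K$-th ancestor of $v$, then $v$ belongs to a contact of length at least $K$. So
\[
\Big|\sum_{i\le m}\big(\chi(u_i)-g(\theta_{u_i})\big)\Big|\le M+\Big(n-\sum_{i\le n}g'(\theta_{u_i})\Big)+\#\{\text{contacts of length}\ge K\}.
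\]
The last term has mean $O(nK^{-2})$, by (F2) and (F4).

In depth-first order, the offspring numbers and marks of $T_n$ form an i.i.d.\ sequence conditioned on an event of probability at least $cn^{-3/2}$. Both $g(\theta_{u_i})$ and $g'(\theta_{u_i})$ are bounded functions of $M$ consecutive terms. By Hoeffding's inequality, their partial sums are uniformly within $o(n)$ of $m\E g(T)$ and $m\E g'(T)$, with probability tending to $1$. The convergence follows, with $\kappa$ any limit point of $\E g(T)$ as $K\to\infty$.

The total number of contacts, including the pairs $(u,u)$, has mean $O(n)$. By Cauchy--Schwarz, $\mathcal G_n$ has at least $cn$ vertices with probability at least $1/2$. Since $\mathcal G_n$ is connected, $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except (ii)]
Apply Lemma \ref{uniform} with $y=\sqrt n$ and with $\delta$ within a factor two of a small constant. By Proposition \ref{slow}, $\eps\to0$. With Lemma \ref{transfer} we get
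\[
n^{-1/2}\max_{u,v}\big|R_{T_n}(u,v)/\ell(\sqrt n)-\dist(u,v)\big|\to0\quad\text{in probability}.
\]
Use Skorohod's representation for this, (F3) and Lemma \ref{volume}. Let $S(u_{\lceil nt\rceil})$ correspond to $p(t)$. Then Assumption \ref{ass} holds almost surely, with $a_n=\sqrt n\,\ell(\sqrt n)$, $v_n=2\kappa n$ and $r_n=n^{1/4}$. Theorem \ref{tilt} gives the convergence with
\begin{equation}\label{bn}
b_n=\kappa\,n^{3/2}\ell(\sqrt n).
\end{equation}
Slow variation and (i) follow from Proposition \ref{slow}.
\end{proof}

\subsection{The time scale in dimension eight}

Assume the hypotheses of Theorem \ref{main}(ii). After a linear change of coordinates, the support of $Y$ generates $\Z^8$. Let $p_t$ be the law of a sum of $t$ steps. The local limit theorem \cite{LaLi} gives a constant $\gamma>0$ with
\begin{equation}\label{llt}
\begin{gathered}
p_t(x)\le Ct^{-4},\qquad\tfrac12\big(p_t(0)+p_{t+1}(0)\big)=\gamma t^{-4}+O(t^{-5}),\\
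|p_t(x+x')-p_t(x)|\le C|x'|t^{-9/2},
\end{gathered}
\end{equation}
where $x'$ is any sum of an even number of steps.

The \emph{depth} of a vertex of $H_k$ is its distance to the spine. Let $n_K$ be the number of vertices of depth at most $K$. The size of generation $h\ge1$ of $T$ has $p$-th moment $O(h^{p-1})$. So Rosenthal's inequality gives
\begin{equation}\label{count}
\|n_K\|_p\le C_pK\max(k,K).
\end{equation}

We use Aldous' invariant tree \cite{Ald}. It has a vertex $o=o_0$ with ancestors $o_1,o_2,\dots$, and $(\theta_{o_r},o)$ is distributed as $H_r$ with a copy of $T$ attached at $z_r=o$. By \eqref{count}, the size of the ball of radius $K$ about $o$ has $L^p$ norm $O(K^2)$. Take two independent invariant trees, with vertices $o$ and $o'$ both placed at $0$.

A pair $(u,v)$ \emph{precedes} $(u',v')$ if $v$ comes before $v'$ in depth-first order, or if $v=v'$ and $u$ comes before $u'$. A contact is an \emph{$r$-leader} if no contact within distance $r$ of it in both coordinates precedes it. Let $A_r$ be the event that $(o,o')$ is an $r$-leader among the contacts between the two trees. Put $q(r)=\P(A_r)$.

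A closely related probability was found in \cite{Bar}, without a rate. We need a rate. As in \cite{Bar}, the proof starts from an identity of the kind introduced by Lawler \cite{Law}.

\begin{proposition}\label{escape}
For some $c>0$,
\[
q(r)=\frac{12}{\sigma^4\gamma\log r}\big(1+O((\log r)^{-c})\big).
\]
\end{proposition}

\begin{proof}
Let $h$ be large, $L=\log h$ and $r=\lfloor hL^{-3}\rfloor$. A pair $(u,v)$ has \emph{parameters} $(i,f,j,g)$ if $u$ branches off at $o_i$ and lies $f$ generations below it, and $v$ branches off at $o'_j$ and lies $g$ generations below it. Write $t=i+f+j+g$. The expected number of contacts with given parameters is $O(p_t(0))$. It equals $\sigma^4p_t(0)$ if all four are positive. Let $N_m$ count the contacts within distance $m$ of $(o,o')$ in both coordinates that do not precede $(o,o')$. Then $\E N_{2h}=O(L)$.

\emph{The identity.} Take two independent copies of $T$, restricted to generations less than $h$. There are $h^2$ pairs $(u,v)$ on average, and each is a contact for exactly one relative translation. Assign each pair to the first contact of its translation. Then apply \eqref{m21} to that first contact, whose generations we call $l,l'$. This gives $h^2=\sum_{l,l'<h}\E X_{l,l'}$, where
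\[
\one_{A_{2h}}N_m\le X_{l,l'}\le\one_{A_m}N_{2h},\qquad m=\min(l,l',h-1-l,h-1-l').
\]
The proportion of $(l,l')$ with $m<r$ is $O(L^{-3})$. Hence
\begin{equation}\label{lawler}
\E[N_r;A_{2h}]\le1+O(L^{-3}),\qquad\E[N_{2h};A_r]\ge1-O(L^{-2}).
\end{equation}

\emph{The main part.} Let $\delta=L^{-1/50}$ and $t_0=L^{1/20}$. Call the parameters \emph{regular} if $t_0\le t\le r$ and all four are at least $\delta t$. Let $N^*\le N_r$ count the contacts with regular parameters that come after $(o,o')$. Condition on everything except the subtrees that follow $o'$ in the second tree and the marks of the edges leading to them. All the events $A_m$ are then determined. The conditional mean of $N^*$ is
\[
W=\sum_{\text{regular}}\ \sum_{u\text{ at }(i,f)}\zeta_j\,p_g\big(S(u)-S(o'_j)\big),
\]
where $\zeta_j$, of mean $\sigma^2/2$, is the number of children of $o'_j$ after $o'_{j-1}$. There are $(1+O(\delta))t^3/6$ regular quadruples with sum $t$. So
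\begin{equation}\label{meanW}
\E W=\tfrac1{12}\sigma^4\gamma L\,(1+O(\delta)).
\end{equation}

Let $W_m$ be the part of $W$ with $2^m\le t<2^{m+1}$. Define $\tilde W_m$ in the same way, but with positions measured from $o_{i_m}$ and $o'_{i_m}$, where $i_m=\lfloor2^mL^{-10}\rfloor$. By \eqref{llt} and \eqref{count},
\[
\E|W_m-\tilde W_m|\le C2^{4m}(\delta2^m)^{-9/2}i_m^{1/2}\le CL^{-4},\qquad\|\tilde W_m\|_4\le C\delta^{-4}.
\]
The variable $\tilde W_m$ uses only the spine edges and side trees with indices in $(i_m,2^{m+1}]$. So the $\tilde W_m$ fall into $O(\log L)$ classes of independent variables. Their centred sum thus has $L^4$ norm at most $C(L\log L)^{1/2}\delta^{-4}\le CL^{3/5}$. By H\"older's inequality, for every $m$,
\begin{equation}\label{pull}
\E[N^*;A_m]=q(m)\E W+O\big(q(m)^{3/4}L^{3/5}+L^{-3}\big).
\end{equation}
With \eqref{lawler}, this gives first $q(2h)\le C/L$ and then $q(2h)\E W\le1+O(L^{-c})$. By \eqref{meanW} and monotonicity of $q$, the upper bound follows.

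\emph{The remainder.} We bound $\E[N_{2h}-N^*;A_r]$ in three parts. Contacts with $t<t_0$ contribute at most $Cq(r)^{1/2}t_0^4=O(L^{-3/10})$, by Cauchy--Schwarz. Contacts with $t\ge t_0$ and $\min(i,j)\le\sqrt t$ contribute at most $C\sum_{t\ge t_0}t^{-3/2}=O(t_0^{-1/2})$.

For the other non-regular parameters, put $m=\lfloor\sqrt t\rfloor\le r$ and condition on $\theta_{o_m}$ and $\theta_{o'_m}$. These subtrees determine $A_m\supset A_r$. The conditional mean number of contacts with the given parameters is $O(t^{-4})$. By the upper bound on $q$, this part contributes at most
\[
C\sum_{t_0\le t\le4h}\frac{\delta+\one_{\{t>r\}}}{t\log t}=O(\delta\log L).
\]
Now \eqref{lawler} and \eqref{pull} give $q(r)\E W\ge1-O(L^{-c})$, which is the lower bound.
\end{proof}

From now on $k$ is a large power of two, $L=\log k$ and $r=\lfloor k^{1/10}\rfloor$. The \emph{local tree} of a vertex $u$ of depth greater than $r$ is $(\theta_w,u)$, where $w$ is its $r$-th ancestor. By \eqref{m21}, an expected sum over such $u$ becomes a sum over $w$, with the local tree replaced by an independent copy of $(\theta_{o_r},o)$. Disjoint local trees give independent copies.

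Call a pair \emph{degenerate} if one of its vertices has depth at most $r$, or if the two local trees intersect. For $K\ge k$,
\begin{equation}\label{degenerate}
\E\#\{\text{degenerate pairs of depth at most }K\}\le CrK^3 .
\end{equation}
For the first kind this follows from \eqref{count}. For the second, there are $O(kK)$ choices of $w$ on average, and the product of the sizes of generations $r$ and $h$ of $T$ has mean $O(r)$ for each $h\le K$.

\begin{lemma}\label{accurate}
There is $c_0\in(0,1)$ such that, with probability at least $1-L^{-c_0}$,
\begin{equation}\label{acc}
\max_{u,v\in H_k}|R_{H_k}(u,v)-\ell(k)\dist(u,v)|\le L^{-c_0}k\ell(k).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=kL^{-1/10}$ and $K=kL^{1/10}$. With probability $1-O(k/K)$, all depths are at most $K$. The expected number of contacts of depth at most $K$ and length at least $s/2$ is $O((K/s)^4)$. So there are fewer than $r$ of them with probability $1-O(k^{-1/20})$.

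On these events, start from a contact of length at least $s$. As long as possible, move to a preceding contact within distance $r$ in both coordinates. Since $r^2=o(s)$, we reach an $r$-leader of length at least $s/2$ in fewer than $r$ moves. By \eqref{degenerate}, the expected number of such leaders is at most $Cs^{-4}(K^4q(r)+rK^3)=O(L^{-1/5})$. Therefore
\[
\P\big(\Lambda(H_k)>kL^{-1/10}\big)\le CL^{-1/10}.
\]

By \eqref{defect}, it follows that $\ell(k)/\ell(2k)\le1+CL^{-1/20}$. Let $c_1=1/2000$. Apply Lemma \ref{uniform} with $y=k$, $\sqrt n\asymp kL^{c_1}$ and $\delta\asymp L^{-8c_1}$. Then $\eps=O(L^{-1/20}\log L)$, so $\delta^{-9}\eps=O(L^{-1/100})$. Also $j\ge kL^{-1/10}$, and the error in that lemma is $O(L^{-c_1}k\ell(k))$. The claim follows from \eqref{tr2}.
\end{proof}

By \eqref{bn}, the next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{logres}
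As $x\to\infty$, $\ell(x)\log x$ converges to a limit in $(0,\infty)$.
\end{proposition}

\begin{proof}
Write $\ell=\ell(k)$. We show that
\begin{equation}\label{oneloop}
\E\Delta_k=\frac{2k\ell\log2}{L}\big(1+O(L^{-c})\big).
\end{equation}
This says that $\ell(2^{m+1})/\ell(2^m)=1-1/m+O(m^{-1-c})$. So $m\ell(2^m)$ has a positive finite limit, as required.

Put $\delta=L^{-c_0/40}$, $R=\lfloor\delta^3k\rfloor$ and $K=2k/\delta$. Fix $p$ so large that $L^{1/p}\le\delta^{-1/4}$. We consider only contacts $(u,v)\in H\times H'$. Such a contact has parameters $(i,f,j,g)$ if $u$ has depth $f$ below $z_{k-i}$ and $v$ has depth $g$ below $z_{k+j}$. Its length is $t=i+f+j+g$. Let $\Lambda'$ be the largest length, and put
\[
U:=\{(i,f,j,g):1\le i\le k,\ 0\le j<k,\ f,g\ge\delta^2k,\ \delta k\le t\le k/\delta\}.
\]

\emph{Step 1: reduction to leaders.} The expected number of contacts is $O(L)$. The expected number with $t\ge\sqrt k/4$ and $\min(f,g)\le r$ is $O(r/\sqrt k)$. Argue as in Lemma \ref{accurate}. Outside an event of probability $O(k^{-1/20})$, each contact with $t\ge\sqrt k/2$ is within distance $r^2$, in both coordinates, of an $r$-leader with $f,g>r$. For given parameters with $t\ge\sqrt k/4$ and $f,g>r$, the expected number of $r$-leaders is at most
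\begin{equation}\label{first}
Cq(r)t^{-4}\le Ct^{-4}/L .
\end{equation}

\emph{Step 2: short cycles.} By Step 1, $\P(s/2<\Lambda'\le s)\le C/L$ for $\sqrt k\le s\le k$. Use \eqref{series}, Lemma \ref{modulus} and H\"older's inequality, and sum over powers of two $s$. This gives
\[
\E[\Delta_k;\Lambda'<\delta k]\le C\sqrt k+Ck\ell\sum_{s\le2\delta k}(s/k)^{1/2}L^{-1+1/p}\le C\delta^{1/4}k\ell/L .
\]

\emph{Step 3: exceptional events.} Let $B$ be the union of the following events.
\begin{enumerate}
\item[$B_1$:] some contact has $t\ge\delta k-\delta^2k$ and parameters outside $U$.
\item[$B_2$:] two contacts with parameters in $U$ are at distance more than $R$ in some coordinate.
\item[$B_3$:] some contact has parameters in $U$, and \eqref{acc} fails for $H$ or for $H'$.
\end{enumerate}
We claim that $\P(B)\le C\delta/L$. The sum of $t^{-4}$ over the parameters within $r^2$ of those in $B_1$ is $O(\delta)$. So Step 1 gives the bound for $B_1$.

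Let $Z_1$ count the $r$-leaders with parameters within $r^2$ of $U$. Let $Z_2$ count the ordered pairs of them that are at distance more than $R/2$ in the second coordinate. For $u\in H$ of depth in $(r,K]$, let $e(u)$ be the conditional probability of $A_r$ given that the first local tree is that of $u$. Put $\Gamma=\sum_ue(u)$. By \eqref{count} and \eqref{degenerate},
\[
\E\Gamma^2\le C(K^4q(r)^2+rK^3)\le CK^4L^{-2}.
\]

Condition on $H$, on the shape of $H'$, and on the local trees of the chosen vertices of $H'$. The path from $z_k$ to a chosen vertex still has at least $R$ free marks. So the vertex has a prescribed position with probability $O(R^{-4})$. Of two vertices at distance more than $R/2$, one has at least $R/5$ free marks on its path that are not on the path to the other. So both have prescribed positions with probability $O(R^{-8})$. For degenerate pairs we use this last bound without conditioning on the local trees. Therefore
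\[
\E[Z_1\mid H]\le CR^{-4}K^2\Gamma,\qquad\E[Z_2\mid H]\le CR^{-8}\big(K^4\Gamma^2+rK^3n_K^2\big),
\]
where $n_K$ refers to $H$. It follows that
\[
\E Z_2\le C\delta^{-32}L^{-2},\qquad\E[Z_1;\text{\eqref{acc} fails for }H]\le C\delta^{-16}L^{-1-c_0/2}.
\]
Both are $O(\delta/L)$. The same argument applies with $H$ and $H'$ exchanged, with positions measured from $z_k$. By Step 1, this bounds $\P(B_2)$ and $\P(B_3)$.

Let $Z$ be the number of $R$-leaders with parameters in $U$. These are also $r$-leaders, and two of them are at distance more than $R$ in some coordinate. Hence
\begin{equation}\label{bad}
\E[Z;B]\le\P(B)+\E[Z(Z-1)]\le C\delta/L,\qquad\E[\Delta_k;B]\le C\delta^{1/4}k\ell/L,
\end{equation}
where the second bound is H\"older's inequality.

\emph{Step 4: the effect of one cycle.} Suppose that $\Lambda'\ge\delta k$ and that $B$ does not occur. Then some contact has parameters in $U$, and all such contacts are within $R$ of each other. All other contacts have length less than $\delta k-\delta^2k$. So $Z=1$, the leader being the first contact $(u,v)$ with parameters in $U$.

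By \eqref{acc}, Lemma \ref{glue} applies to the ranges of $H$ and $H'$, with gluing points $S(z_k)$ and $S(u)$ and with $m=2\delta k\ell$. Replace each range by the equivalent star on its three terminals, $(z_0,z_k,u)$ or $(z_{2k},z_k,v)$. The two centres are joined by two parallel routes. By \eqref{acc}, these have resistances $x=\ell(i+j)+O(m)$ and $y=\ell(f+g)+O(m)$. The second route lowers the resistance from $z_0$ to $z_{2k}$ by $x^2/(x+y)$, which is a Lipschitz function of $(x,y)$. Thus
\[
\Delta_k=\ell\psi+O(\delta k\ell),\qquad\psi:=(i+j)^2/t\le2k .
\]
By Step 1, $\P(\Lambda'\ge\delta k)\le C\log(1/\delta)/L$. With Step 2 and \eqref{bad}, we obtain
\begin{equation}\label{reduced}
\E\Delta_k=\ell\,\E\sum_{R\text{-leaders in }U}\psi+O(\delta^{1/4}k\ell/L).
\end{equation}

\emph{Step 5: the constant.} Use local trees of radius $R$ in place of $r$. The expected number of $R$-leaders with given parameters in $U$ is $\sigma^4\E[p_{t-2R}(X);A_R]$, where $X=S(o_R)-S(o'_R)$. Since $p_t(0)=\E p_{t-2R}(X)$ and $R/t\le\delta^2$, \eqref{llt} and H\"older's inequality show that this equals
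\[
\sigma^4q(R)p_t(0)+O(\delta\,t^{-4}L^{-1+1/p}).
\]
The sum of $\psi t^{-4}$ over all parameters is $O(k)$, and over those outside $U$ it is $O(\delta k)$. Also $\int_0^\infty y(x+y)^{-5}dy=1/(12x^3)$. So \eqref{llt} gives
\[
\sum_U\psi\,p_t(0)=\frac\gamma{12}\sum_{i=1}^k\sum_{j=0}^{k-1}\frac1{i+j}+O(\delta k)=\frac{\gamma k\log2}{6}+O(\delta k).
\]
Inserting this and Proposition \ref{escape} into \eqref{reduced} proves \eqref{oneloop}.
\end{proof}

\end{document}
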